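\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\E{\mathbb{E}}

\begin{document}

\title{On tangencies among red and blue curves with few pairwise intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ red and blue planar curves such that curves of the same color are disjoint and any two curves have at most $t$ common points.
Ackerman, Keszegh and P\'alv\"olgyi proved that for $t=1$ they determine $O(n)$ tangencies.
Already for $t=2$ the best published upper bound has been $O(n^{3/2})$.
We prove that there are at most $n(\log n)^{O(t)}$ tangencies, which is near-linear for every fixed $t$.

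For $t=2$ and $t=3$ we obtain the tight bound $O(n\log n)$, matching a construction of Pach, Suk and Treml.
For $t=1$ we show that the maximum is exactly $2n-4$.
\end{abstract}

\section{Introduction}

A \emph{curve} is a Jordan arc in the plane.
Two curves \emph{touch}, or form a \emph{tangency}, if they have a single common point, this point is interior to both, and they do not cross there.\footnote{Two curves \emph{cross} at a common interior point if their four branches alternate around it.}
A family of curves is \emph{$t$-intersecting} if no two of its members have more than $t$ common points.
By a \emph{red-blue family} we mean a family of curves, each colored red or blue, in which curves of the same color are disjoint.

The problem of bounding the number of tangencies in a red-blue family of $n$ curves goes back to Ben-Dan and Pinchasi (see~\cite{PST}), who deduced the bound $O(n^{3/2}\log n)$ from a theorem of Marcus and Tardos~\cite{MT}.
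Janzer, Janzer, Methuku and Tardos~\cite{JJMT} improved it to $O(n^{3/2})$, while Keszegh and P\'alv\"olgyi~\cite{KP} constructed families with $\Omega(n^{4/3})$ tangencies.

We study how the answer depends on the number of intersections allowed between two curves.
Let $f_t(n)$ be the maximum number of tangencies in a $t$-intersecting red-blue family of $n$ curves.
Our starting point is the following result.

\begin{thm}[Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP}]\label{thm:AKP}
$f_1(n)=O(n)$.
\end{thm}

A second intersection point changes the order of magnitude.
Pach, Suk and Treml~\cite{PST} found red-blue families of $x$-monotone curves with $\Omega(n\log n)$ tangencies, and these families are $2$-intersecting, as noted in~\cite{AKP,KP}.
For $x$-monotone curves a matching upper bound was proved in~\cite{KP}.
For arbitrary curves, we know of no published upper bound on $f_2(n)$ better than the general $O(n^{3/2})$.
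We close this gap, and settle the next case as well.

\begin{thm}\label{thm:three}
$f_2(n)=\Theta(n\log n)$ and $f_3(n)=\Theta(n\log n)$.
\end{thm}

Our main result is that, up to a polylogarithmic factor, Theorem~\ref{thm:AKP} holds for every bounded number of intersections.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $t\ge 1$ and $n\ge 4$,
\[
f_t(n)\le n(\log n)^{Ct}.
\]
\end{thm}

In particular, for fixed $\varepsilon>0$, a red-blue family with $n^{1+\varepsilon}$ tangencies must contain two curves with $\Omega(\log n/\log\log n)$ common points.\footnote{The introduction of~\cite{AK} describes the $\Omega(n^{4/3})$ construction of~\cite{KP} as $2$-intersecting. In~\cite{KP} this property is claimed only for the construction of~\cite{PST}. In the $\Omega(n^{4/3})$ construction a red curve makes detours around many earlier red curves, and it may cross the same blue curve on each detour.}
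For fixed $t\ge4$ a polylogarithmic gap remains between Theorem~\ref{thm:main} and the lower bound $\Omega(n\log n)$, and we were not able to close it.

We also determine the extremal function in Theorem~\ref{thm:AKP}.
The proof in~\cite{AKP} gives at most $8n-8$ tangencies, and a more economical use of Euler's formula gives the exact value.

\begin{thm}\label{thm:one}
$f_1(n)=2n-4$ for every $n\ge 3$.
\end{thm}

\paragraph{More than two colors.}
Without the two-coloring no near-linear bound is possible.
Even a $1$-intersecting family of $n$ curves, no three through a point, can have $\Omega(n^{4/3})$ tangencies; see~\cite{AK,KP} for this construction and for upper bounds.
However, it suffices to exclude large cliques from the intersection graph.
Fox and Pach~\cite{FP} proved that $n$ curves, no $k$ of which pairwise intersect, can be partitioned into $(\log n)^{O(\log k)}$ classes of pairwise disjoint curves.
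Applying Theorem~\ref{thm:main} to every two classes gives the following.

\begin{cor}\label{cor:clique}
A $t$-intersecting family of $n\ge4$ curves, no $k$ of which pairwise intersect, has at most $n(\log n)^{O(t+\log k)}$ touching pairs.
\end{cor}

\paragraph{Organization.}
Theorem~\ref{thm:three} is proved in Section~\ref{sec:three} by random sampling.
Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to curves attached to two opposite sides of a rectangle, and Section~\ref{sec:main} treats such curves by a weighting argument.
Section~\ref{sec:one} contains the proof of Theorem~\ref{thm:one}.

Logarithms are binary.
Since the curves have finitely many intersection points, their union is a plane graph, and we may take them to be polygonal.
No three curves of a red-blue family have a common point.
We extend the curves slightly so that no endpoint lies on another curve.
Then we pull two curves apart at every non-crossing common point which is not a tangency.
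These changes destroy no tangency and add no intersection point.
Thus we assume throughout that \emph{every intersection point is a crossing or a tangency}.

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Fix a red-blue family of $n$ curves and let $\cB$ be its set of blue curves.
For $S\subseteq\cB$, a \emph{trace} of $S$ is a non-empty set of the form $\{b\in S \mid b\cap\alpha\ne\emptyset\}$, where $\alpha$ is a sub-curve of a red curve.
The next two lemmas are standard (see~\cite{AKP,BPR}).

\begin{lem}\label{lem:planar}
The traces of $S$ of size two form a planar graph on $S$.
\end{lem}

\begin{proof}
For every trace $\{b,b'\}$ choose a red sub-curve from $b$ to $b'$ whose interior avoids the curves of $S$.
These sub-curves have pairwise disjoint interiors.
Contracting each curve of $S$ to a point gives a plane drawing of the graph.
\end{proof}

\begin{lem}\label{lem:traces}
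$S$ has $O(|S|)$ traces of size at most four.
\end{lem}

\begin{proof}
Let $G$ be the graph on $S$ in which two curves are adjacent if they lie in a common trace of size at most four.
Given $S'\subseteq S$, keep each member of $S'$ independently with probability $1/2$.
Each edge of $G[S']$ becomes a trace of the resulting set with probability at least $1/16$.
By Lemma~\ref{lem:planar}, $G[S']$ therefore has at most $16\cdot 3|S'|/2=24|S'|$ edges.
So $G$ is $48$-degenerate, and it has $O(|S|)$ cliques of size at most four.
\end{proof}

Suppose that a red curve $r$ touches a blue curve $c\notin S$.
An \emph{$S$-bracket} of this tangency is a sub-curve $\beta$ of $r$, containing the tangency point, such that:
\begin{itemize}
\item the endpoints of $\beta$ lie on curves $y,y'\in S$;
\item the interior of $\beta$ avoids $y$ and $y'$, and meets at most one other curve of $S$;
\item if $y=y'$, then some $z\in S\setminus\{y\}$ crosses $\beta$ an odd number of times.
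\end{itemize}
Tangencies whose blue curve belongs to $S$ have no $S$-brackets.
We count brackets with the sampling technique of Clarkson and Shor~\cite{CS}.

\begin{lem}\label{lem:brackets}
Let $0<p<1$, and let $S$ contain each blue curve independently with probability $p$.
Then the expected number of tangencies that have an $S$-bracket is $O(n)$, with an absolute implied constant.
\end{lem}

\begin{proof}
Fix $S$ and a blue curve $c\notin S$.
Brackets of different tangencies on $c$ lie on different red curves, so they are disjoint.

For given $y\ne y'$, at most two tangencies on $c$ have a bracket from $y$ to $y'$.
Indeed, if there were three, then we could move each bracket slightly off $c$ and join it to $c$ by a short curve.
Contracting $y$, $y'$ and $c$ to points would then give a plane drawing of $K_{3,3}$.

For given $y\neq z$, at most two tangencies on $c$ have a bracket from $y$ to $y$ that crosses $z$ an odd number of times.
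To see this, contract $y$ to a point.
The brackets become simple closed curves that share only this point.
The curve $c$ stays on one side of each of them; call the other open side the \emph{far side}.
Every bracket touches $c$, so it does not enter the far side of another bracket.
It follows that the far sides are pairwise disjoint.
Each of them contains one of the two endpoints of $z$, so there are at most two.

Let $g(c,A)$ be the number of traces of $A$ that contain $c$ and have size at most four.
A bracket of a tangency on $c$ defines such a trace of $S\cup\{c\}$, and this trace leaves at most three choices for $\{y,y'\}$ or $(y,z)$.
Hence at most $6g(c,S\cup\{c\})$ tangencies on $c$ have an $S$-bracket.
For $c\notin A$ we have $\Pr[S=A]=\frac{1-p}{p}\Pr[S=A\cup\{c\}]$.
Therefore, by Lemma~\ref{lem:traces},
\[
\E\sum_{c\in\cB\setminus S}g(c,S\cup\{c\})
=\frac{1-p}{p}\,\E\sum_{c\in S}g(c,S)
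=O\!\left(\frac{\E|S|}{p}\right)=O(n).\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:three}.
We have $f_3(n)\ge f_2(n)=\Omega(n\log n)$ by~\cite{PST}, so it remains to show that a $3$-intersecting family has $O(n\log n)$ tangencies.

Orient every red curve.
A \emph{gap} is a pair $(q,q')$ of consecutive tangency points on a red curve $r$, with $q$ preceding $q'$.
The number of tangencies exceeds the number of gaps by at most $n$.
Given a gap, let $M$ be the set of blue curves that meet $r$ after $q$ and not later than $q'$, and let $\mu=|M|$.
The curve touching $r$ at $q'$ belongs to $M$, so $\mu\ge1$.
Call the gap \emph{balanced} if at least $\mu$ curves of $\cB\setminus M$ meet $r$ before $q$, and at least $\mu$ curves of $\cB\setminus M$ meet $r$ after $q'$.

\begin{prop}\label{prop:unbalanced}
Every red curve has $O(\log n)$ gaps that are not balanced.
\end{prop}

\begin{proof}
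Let $a(q)$ be the number of intersection points on $r$ up to and including $q$.
If the first condition fails, then fewer than $2\mu$ blue curves meet $r$ before $q$, and so $a(q)\le 6\mu$.
Thus $a(q')\ge a(q)+\mu\ge\frac76a(q)$.
Since $a$ increases along $r$ and takes values between $1$ and $3n$, this happens $O(\log n)$ times.
For the second condition, count the intersection points from the other end of $r$.
\end{proof}

\begin{prop}\label{prop:balanced}
Let $(q,q')$ be a balanced gap, let $\frac1{4\mu}<p\le\frac1{2\mu}$, and choose $S$ as in Lemma~\ref{lem:brackets}.
With probability at least $1/400$, one of $q$ and $q'$ has an $S$-bracket.
\end{prop}

\begin{proof}
Let $c$ and $c'$ be the blue curves that touch $r$ at $q$ and $q'$.
Consider the events:
\begin{enumerate}
\item[(i)] $c\notin S$;
\item[(ii)] $S$ contains exactly one curve $z$ of $M$;
\item[(iii)] some curve of $S\setminus M$ meets $r$ before $q$, and some curve of $S\setminus M$ meets $r$ after $q'$.
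\end{enumerate}
As $c$ meets $r$ only at $q$, these events depend on disjoint sets of curves and are independent.
The first has probability at least $1/2$, and the second has probability $\mu p(1-p)^{\mu-1}\ge 1/8$.
The third is an intersection of two increasing events, each of probability at least $1-e^{-1/4}>1/5$.
By Harris's inequality its probability is at least $1/25$.

Suppose that all three events hold.
Extend the part of $r$ between $q$ and $q'$ in both directions until it first meets a curve of $S\setminus\{z\}$.
This gives a sub-curve $\beta$ with endpoints $u$ (before $q$) and $u'$ (after $q'$), whose interior meets no curve of $S$ except $z$.

If $z$ does not meet $r$ between $u$ and $q$, then the part of $r$ from $u$ to the next point of $z$ is an $S$-bracket of $q$.
Otherwise $z$ meets $r$ at least twice.
Hence all their common points are crossings, $z\ne c'$, and $c'\notin S$.
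If $z$ does not meet $r$ between $q'$ and $u'$, then the part of $r$ from the last point of $z$ before $q'$ to $u'$ is an $S$-bracket of $q'$.

In the remaining case $z$ crosses $\beta$ before $q$, between $q$ and $q'$, and after $q'$.
As the family is $3$-intersecting, $z$ crosses $\beta$ exactly three times, and $\beta$ itself is an $S$-bracket of $q$.
\end{proof}

Assign to each balanced gap the power of two $p$ with $\frac1{4\mu}<p\le\frac1{2\mu}$.
A tangency belongs to at most two gaps.
So, by Lemma~\ref{lem:brackets} and Proposition~\ref{prop:balanced}, each value of $p$ is assigned to $O(n)$ gaps.
Only $O(\log n)$ values occur, and therefore there are $O(n\log n)$ balanced gaps.
Together with Proposition~\ref{prop:unbalanced} this proves Theorem~\ref{thm:three}.

\paragraph{Remark.}
Lemma~\ref{lem:brackets} does not use any bound on the number of intersections, and Proposition~\ref{prop:unbalanced} extends to every fixed $t$.
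The argument fails for $t=4$ only in the last case of Proposition~\ref{prop:balanced}, where $z$ may cross $\beta$ four times.

\section{Reduction to doubly-grounded families}\label{sec:reduction}

Adapting a term from~\cite{KP}, we call a red-blue family \emph{doubly-grounded} if it lies in a rectangle $D$, every red curve has an endpoint inside the top side, every blue curve has an endpoint inside the bottom side, and the curves have no other points on the boundary of $D$.
Up to a homeomorphism, $D$ may be any closed disk, with two disjoint boundary arcs in place of the two sides.

\begin{lem}\label{lem:reduction}
Let $K\ge1$, and suppose that every doubly-grounded $t$-intersecting family of $N\le 3tn$ curves has at most $KN$ tangencies.
Then $f_t(n)=O(Kt^2n\log n)$.
\end{lem}

\begin{proof}
Take a $t$-intersecting red-blue family of $n$ curves and discard the curves that meet no other curve.
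We first divide the tangencies into groups.

Order the $m$ blue curves uniformly at random.
For a red curve $r$, let $y(r)$ be the first blue curve in this order that meets $r$.
Call an ordered pair $(c,y)$ of distinct blue curves \emph{relevant} if $y=y(r)$ for some red curve $r$ that meets $c$.
Fix $1\le i<m$ and choose $c$ uniformly at random, independently of the order.
Let $y$ be the $i$-th blue curve other than $c$, and let $S$ consist of $c$ and the first $i$ other blue curves.
If $(c,y)$ is relevant, then $\{c,y\}$ is a trace of $S$.
Given $S$, the pair $(c,y)$ is uniformly distributed among the $(i+1)i$ ordered pairs in $S$.
By Lemma~\ref{lem:planar}, it is therefore relevant with probability at most $6/i$.
So the expected number of relevant pairs is at most $m\sum_{i<m}6/i=O(n\log n)$, and we fix an order that attains this bound.
In the same way, with the colors exchanged, we assign to every blue curve $b$ a red curve $x(b)$ that meets it.

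Put a tangency between $r$ and $b$ into the group indexed by $(y(r),x(b))$.
The \emph{size} of a group is the number of curves that take part in its tangencies.
The number of groups in which a blue curve $b$ takes part is at most one more than the number of relevant pairs $(b,y)$, and likewise for the red curves.
Hence the sizes of the groups sum to $O(n\log n)$.
It remains to show that a group of size $n'$ has $O(Kt^2n')$ tangencies.
For this we cut its curves into grounded pieces, much as is done in~\cite{AK} for $1$-intersecting curves.

Let the group be indexed by $(y,x)$, pick one of its touching pairs $r_0,b_0$, and let $\Gamma=y\cup r_0\cup b_0\cup x$.
This is a connected plane graph with $O(t)$ edges.
At most $4n'$ tangencies of the group involve one of these four curves.
Every other curve of the group meets $\Gamma$ at least once and at most $2t$ times, always in the interior of an edge of the opposite color.
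Cut it at these points into at most $2t+1$ pieces.
If a piece has both endpoints on $\Gamma$, then shorten it slightly at one end.
If two pieces reach the same point of an edge from the same side, then move their ends slightly apart.
All the remaining tangencies of the group survive as tangencies between pieces.

Cutting the sphere along $\Gamma$ turns each face of $\Gamma$ into a closed disk, whose boundary is made of sides of edges.
Each piece is attached to exactly one such side.
Choose a side of a blue edge and a side of a red edge that bound the same disk.
The pieces attached to these two sides form a doubly-grounded $t$-intersecting family of at most $3tn$ curves.
Every touching pair of pieces belongs to one of these families, and every piece belongs to $O(t)$ of them.
Their sizes thus sum to $O(t^2n')$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

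Theorem~\ref{thm:main} follows from the next lemma.

\begin{lem}\label{lem:grounded}
A doubly-grounded $t$-intersecting family of $N\ge4$ curves has at most $N(t\log N)^{O(t)}$ tangencies.
\end{lem}

Indeed, Theorem~\ref{thm:main} is trivial for $t>\log n$, since then $(\log n)^t\ge n$.
For $t\le\log n$ we can apply Lemma~\ref{lem:reduction} with $K=(t\log(3tn))^{O(t)}=(\log n)^{O(t)}$.

For the rest of this section fix a family as in Lemma~\ref{lem:grounded}, lying in a rectangle $D$, with blue curves $b_1,\dots,b_m$ ($m\geq1$) listed from left to right along the bottom side.
We will make the blue curves the leaves of a tree, and assign a node of this tree to every pair of red curves.
Then we will split the tree recursively while maintaining weights on the red curves.
In the end every tangency carries a weight, and comparing the sum of these weights with their product gives the bound.

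\subsection{A tree of caps}

Consider a curve that has both endpoints inside the bottom side of $D$ and otherwise lies in the interior of $D$.
The closed region between this curve and the bottom side is called a \emph{cap}, and the curve is its \emph{rim}.
A rim is oriented from its left endpoint to its right endpoint.

\begin{lem}\label{lem:tree}
There is a rooted tree $\cT$ with $2m$ nodes, each with at most three children, and a cap $\Omega_v$ for every non-root node $v$, such that:
\begin{enumerate}
\item[(i)] the rims are pairwise disjoint, the cap of a node contains the caps of its children, and the caps of siblings are disjoint;
\item[(ii)] the leaves correspond to the blue curves, and each blue curve lies in the cap of its leaf and avoids the rim of this cap;
\item[(iii)] each red curve meets each rim in at most $4t$ points, all of which are crossings.
\end{enumerate}
\end{lem}

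\begin{proof}
Thicken $b_1,\dots,b_m$ into disjoint caps $B_1,\dots,B_m$, so thin that every red curve crosses the rim $\sigma_i$ of $B_i$ at most $2t$ times and has no other point on it.
To their right add a small cap $B_{m+1}$, with rim $\sigma_{m+1}$, that meets no curve.
Let $\sigma_0$ be the union of the left, top and right sides of $D$.
Cutting off the caps leaves a disk $D'$.
Its boundary consists of $\sigma_0,\dots,\sigma_{m+1}$, in this cyclic order, separated by segments of the bottom side.
We regard $D'$ as a polygon whose \emph{corners} are the arcs $\sigma_i$ and whose \emph{sides} are these segments.
A \emph{link} is a curve in $D'$ that joins two corners and avoids the red curves.
In particular, the sides are links.

We claim that $D'$ can be triangulated by pairwise disjoint links.
It suffices to show that in a sub-polygon with at least four corners, whose sides are links, two non-consecutive corners can be joined by a link.
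The red curves meet such a polygon in disjoint arcs, each with one or both endpoints on the corners.
If one of these arcs joins non-consecutive corners, then draw a link alongside it.
Otherwise, every red arc with both endpoints on the corners cuts off a closed piece that contains at most one side and no entire corner.
Two such pieces cannot cover the polygon, so they are nested or disjoint.
Removing all of them thus leaves a connected region that reaches every corner.
The red arcs with a free endpoint do not disconnect this region, so we can draw the desired link in it.

Fix such a triangulation, and write $(i,j)$ for its link between $\sigma_i$ and $\sigma_j$, where $i<j$.
The inner nodes of $\cT$ are the $m$ links $(i,j)$ with $j-i\ge2$, and the root is $(0,m+1)$.
The leaves are $B_1,\dots,B_m$, each being its own cap.
An inner node $(i,j)$ bounds a unique triangle whose third corner $\sigma_k$ satisfies $i<k<j$.
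Its children are $B_k$ and those among $(i,k)$ and $(k,j)$ that are inner nodes.

For a non-root inner node $(i,j)$, take the part of $D'$ on the side of this link that contains $\sigma_{i+1},\dots,\sigma_{j-1}$, and add $B_{i+1},\dots,B_{j-1}$ to it.
These regions are nested according to $\cT$, and the regions of siblings have disjoint interiors.
Apart from a segment of the bottom side, the boundary of the region of $(i,j)$ is a curve formed by a part of $\sigma_i$, the link, and a part of $\sigma_j$.
A red curve meets it at most $4t$ times.
Push this curve slightly into its region, pushing further for deeper nodes.
This produces the required rims.
\end{proof}

Two red curves $r,r'$ are \emph{exposed} in a cap if its rim meets $r\cup r'$, and the first and the last point of $r\cup r'$ along the rim lie on different curves.

\begin{lem}\label{lem:node}
For every two red curves $r,r'$ there is a node $\nu(r,r')$ of $\cT$ such that, for every non-root node $v$, they are exposed in $\Omega_v$ if and only if $\nu(r,r')$ lies in the subtree rooted at $v$.
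If a blue curve touches both $r$ and $r'$, then $\nu(r,r')$ is its leaf.
\end{lem}

\begin{proof}
Assume that $r$ starts to the left of $r'$ on the top side.
A \emph{probe} is a curve that starts on the bottom side, runs through the interior of $D$, and ends at its first point on $r\cup r'$.
We use the following observation.
\begin{itemize}
\item[$(*)$] There are no two disjoint probes such that the one starting further left ends on $r'$ and the other ends on $r$.
\end{itemize}
Otherwise, continuing the probes along $r'$ and $r$ to the top side would give two disjoint curves in $D$ whose endpoints alternate on its boundary.

If a rim meets $r\cup r'$, then its initial and final parts are probes.
By $(*)$, the pair is exposed exactly when the initial probe ends on $r$ and the final probe ends on $r'$.
Consequently, the pair is not exposed in two disjoint caps: the final probe of the left cap and the initial probe of the right cap would violate $(*)$.

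Suppose next that a cap contains, away from its rim, a probe ending on $r$ and a probe ending on $r'$.
Both curves start outside the cap, so both meet the rim.
By $(*)$, the initial probe of the rim cannot end on $r'$ and its final probe cannot end on $r$.
Hence the pair is exposed in this cap.
It follows that a pair exposed in $\Omega_v$ is also exposed in the cap of every non-root ancestor of $v$.
Thus the nodes in whose caps the pair is exposed form, together with the root, a path going down from the root.
Let $\nu(r,r')$ be its lowest node.

Finally, suppose that a blue curve $b$ touches $r$ and $r'$.
Following $b$ from the bottom side gives a probe ending on one of them.
Near the tangency point this red curve lies on one side of $b$.
So we can bypass it on the other side and continue along $b$, which gives a probe ending on the second red curve.
Both probes lie in the cap of the leaf of $b$, and therefore the pair is exposed there.
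\end{proof}

\subsection{Classifying the red curves}

A \emph{hierarchy} on a finite set $X$ is a sequence of partitions $\cP_0,\cP_1,\dots,\cP_\ell$ of $X$, each refining the previous one, such that $\cP_0=\{X\}$ and $\cP_\ell$ consists of singletons.
The \emph{level} of a pair of distinct elements is the least $j$ for which they lie in different parts of $\cP_j$.
The next lemma is where we use the bound on the number of crossings with the rims.

\begin{lem}\label{lem:classes}
There is a number $L=(t\log N)^{O(t)}$ with the following property.
Given at most six of the caps $\Omega_v$, any set of red curves can be partitioned into at most $L$ classes, each equipped with a hierarchy, such that for two curves of the same class, their level determines in which of the given caps they are exposed.
\end{lem}

\begin{proof}
We refine the partition in three steps.

\medskip\noindent\emph{Step 1: the pattern of crossings.}
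Follow a red curve $r$ from the top side, and let $p_1(r),\dots,p_s(r)$ be its crossings with the given rims, so that $s\le24t$.
The \emph{type} of $r$ consists of $s$, the rim containing each $p_k(r)$, and the order of these points along each rim.
There are at most $\sum_{s\le24t}6^ss!$ types.

Let $X$ be the set of curves of one type.
For $1\le k\le s$, write $r<_kr'$ if $p_k(r)$ precedes $p_k(r')$ on their common rim.
If the curves of $X$ avoid a given rim, then no two of them are exposed in its cap.
Otherwise, let $p_a(r)$ and $p_b(r)$ be the first and the last point of $r$ along this rim.
The indices $a$ and $b$ are the same for all $r\in X$, and
\begin{equation}\label{eq:exposed}
\text{$r,r'$ are exposed in the cap}\iff\text{$<_a$ and $<_b$ agree on $r,r'$.}
\end{equation}

\medskip\noindent\emph{Step 2: consecutive orders.}
We split $X$ so that on each new class, and for each $1\le k<s$, there is an equivalence relation $\sim_k$ with the following property.
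\begin{itemize}
\item[$(P_k)$] The equivalence classes of $\sim_k$ are intervals of $<_k$, and $<_{k+1}$ is obtained from $<_k$ by reversing each of these intervals.
\end{itemize}
This property is inherited by subsets.

The sub-curves from $p_k(r)$ to $p_{k+1}(r)$, for $r\in X$, are pairwise disjoint.
They all lie in the same one of the disks into which the given rims cut $D$, because all the curves start outside the caps and cross the same sequence of rims.
If these sub-curves join two different rims, then $<_{k+1}$ is either $<_k$ or its reverse.
Accordingly, we let $\sim_k$ be equality, or the relation with a single class.

Suppose now that both endpoints lie on the same rim, and let $I(r)$ be the part of this rim between $p_k(r)$ and $p_{k+1}(r)$.
Any two of these arcs are nested or disjoint.
Since the type fixes which of $p_k(r)$ and $p_{k+1}(r)$ comes first, $<_k$ and $<_{k+1}$ disagree exactly on the nested pairs.
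Split $X$ according to the value of
\[
\big\lfloor\log|\{r'\in X\mid I(r')\subseteq I(r)\}|\big\rfloor .
\]
An arc cannot contain two disjoint arcs that have the same value as itself.
So among the arcs with a given value, being nested is an equivalence relation, which we take as $\sim_k$.
The largest arcs of different equivalence classes are disjoint, hence $(P_k)$ holds.
Doing this for all $k$ splits each type into at most $(1+\log N)^s$ classes.

\medskip\noindent\emph{Step 3: making the relations comparable.}
Call two equivalence relations \emph{comparable} if one refines the other.
Let $X$ be a current class, on which $\sim_1,\dots,\sim_{k-1}$ are pairwise comparable, where $k<s$.
We split $X$ into at most $k^2$ classes on which $\sim_k$ is comparable with all of them.

First observe that for $j<k$ every $\sim_j$-class is an interval of $<_k$.
Indeed, it is an interval of $<_j$.
For $j\le i<k$ it is either contained in a $\sim_i$-class or is a union of $\sim_i$-classes, so it remains an interval when we pass from $<_i$ to $<_{i+1}$.

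Say that $r\in X$ is \emph{$j$-left} if some element of its $\sim_j$-class precedes its entire $\sim_k$-class in $<_k$.
Define \emph{$j$-right} symmetrically.
If $r$ is $j$-left and $\sim_j$ refines $\sim_{j'}$, then $r$ is also $j'$-left.
Hence there are at most $k$ possibilities for the set of indices $j<k$ for which $r$ is $j$-left, and the same holds on the right.
Split $X$ according to these two sets.

Let $X'$ be one of the resulting classes and let $j<k$.
If the members of $X'$ are both $j$-left and $j$-right, then the $\sim_j$-class of each of them, being an interval, contains its $\sim_k$-class.
In this case $\sim_k$ refines $\sim_j$ on $X'$.
Otherwise $\sim_j$ refines $\sim_k$ on $X'$.
For if $r,r'\in X'$ satisfied $r\sim_jr'$, $r\not\sim_kr'$ and $r<_kr'$, then $r$ would be $j$-right and $r'$ would be $j$-left, so all members of $X'$ would be both.

\medskip
After applying Step 3 for $k=1,\dots,s-1$, the total number of classes is at most
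\[
L=\sum_{s=0}^{24t}6^s(s!)^3(1+\log N)^s=(t\log N)^{O(t)}.
\]
On each class, list the partitions given by the relations $\sim_k$ from coarse to fine.
Add the trivial partition at the beginning and the partition into singletons at the end.
In this hierarchy, the level of a pair $r,r'$ determines for which $k$ we have $r\sim_kr'$, that is, on which consecutive orders the pair is reversed.
It therefore determines whether any two of the orders agree on the pair, and the lemma follows from~\eqref{eq:exposed}.
\end{proof}

\subsection{Splitting weights}

The following lemma is an elementary instance of the additivity of graph entropy, as studied by Csisz\'ar, K\"orner, Lov\'asz, Marton and Simonyi~\cite{CKLMS}.
We prove it directly.
The weight of a set is the sum of the weights of its elements.

\begin{lem}\label{lem:split}
Let $X$ be a non-empty set with a hierarchy whose levels are labeled by $0,1,\dots,q$, and give every pair the label of its level.
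Let $w$ be a positive weight function on $X$ such that every subset with no pair labeled $0$ has weight at most $W$.
Then there are functions $w_1,\dots,w_q\colon X\to(0,1]$ such that:
\begin{enumerate}
\item[(i)] $w_1(x)\cdots w_q(x)\ge w(x)/W$ for every $x\in X$;
\item[(ii)] for $1\le i\le q$, if all pairs in $Y\subseteq X$ are labeled $i$, then $\sum_{x\in Y}w_i(x)\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $A\subseteq X$, let $\omega(A)$ be the largest weight of a subset of $A$ with no pair labeled $0$.
Let $A_j(x)$ be the part of $\cP_j$ that contains $x$, and put
\[
\rho_j(x)=\frac{\omega(A_j(x))}{\omega(A_{j-1}(x))}\in(0,1]\qquad(1\le j\le\ell).
\]
Let $w_i(x)$ be the product of $\rho_j(x)$ over the levels $j$ labeled $i$.
The product of all the $\rho_j(x)$ is $w(x)/\omega(X)\ge w(x)/W$, which gives (i).

For (ii), let $w_i^{>j}(x)$ be the same product restricted to levels greater than $j$.
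We show by downward induction on $j$ that $\sum_{x\in Y\cap A}w_i^{>j}(x)\le1$ for every $A\in\cP_j$.
This is clear for $j=\ell$.
Assume it for $j$, and let $A\in\cP_{j-1}$.
If level $j$ is not labeled $i$, then $Y\cap A$ lies in a single part of $\cP_j$ and $w_i^{>j-1}=w_i^{>j}$, so the claim follows.
If level $j$ is labeled $i$, then no pair from different parts $A'\subseteq A$ of $\cP_j$ is labeled $0$.
Hence $\omega(A)=\sum_{A'}\omega(A')$, and
\[
\sum_{x\in Y\cap A}w_i^{>j-1}(x)=\sum_{A'}\frac{\omega(A')}{\omega(A)}\sum_{x\in Y\cap A'}w_i^{>j}(x)\le1 .
\]
The case $j=0$ is (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:grounded}}

We split $\cT$ recursively into subtrees, called \emph{zones}, by a standard variant of the centroid decomposition.
Every zone with more than one node will have at most two edges of $\cT$ leaving it.
The zone of depth $0$ is $\cT$ itself.

Let $U$ be a zone with more than one node, and let $z$ be a centroid of $U$, that is, a node such that every component of $U-z$ has at most $|U|/2$ nodes.
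If at most one edge leaves $U$, then set $v=z$.
If two edges leave $U$, from the nodes $u_1$ and $u_2$, then let $v$ be the node closest to $z$ on the path between $u_1$ and $u_2$.
Split $U$ into $\{v\}$ and the components of $U-v$, and denote these new zones by $U_1,\dots,U_q$.
At most two edges leave each component.
A component with more than $|U|/2$ nodes can occur only in the second case; it contains $z$, and only one edge leaves it.
So the sizes are halved within two steps, and after $h=2\lceil\log(2N)\rceil$ steps all zones are single nodes.
Put
\[
W=1+hL=(t\log N)^{O(t)} .
\]

For a zone $U$, let $\cR(U)$ be the set of red curves that touch some blue curve whose leaf is in $U$.
A subset of $\cR(U)$ is a \emph{$U$-clique} if $\nu(r,r')\in U$ for every two of its members.
We define positive weights $w_U$ on $\cR(U)$ such that
\begin{equation}\label{eq:invariant}
\text{if $U$ has depth $j$, then every $U$-clique has $w_U$-weight at most $1+jL$.}
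\end{equation}
For $U=\cT$ all the weights are $1/N$.

Suppose that $w_U$ is defined, and that $U$ is split at $v$ into $U_1,\dots,U_q$.
A curve that belongs to only one of the sets $\cR(U_i)$ keeps its weight there.
We say that the other curves of $\cR(U)$ \emph{branch} at $U$.

At most six edges of $\cT$ leave $U$ or are incident to $v$.
Apply Lemma~\ref{lem:classes} to the branching curves and to the caps of the lower endpoints of these edges.
By Lemma~\ref{lem:node}, within each class the level of a pair $r,r'$ determines on which side of each of these edges $\nu(r,r')$ lies.
Hence it determines whether $\nu(r,r')\in U$ and, if so, which $U_i$ contains it.
Label a level $i$ if its pairs have their node in $U_i$, and label it $0$ if they have their node outside $U$ or if it has no pairs.
A subset with no pair labeled $0$ is a $U$-clique, so its weight is at most $W$.
Apply Lemma~\ref{lem:split} to each class with $w=w_U$, and set $w_{U_i}(r)=w_i(r)$ for the branching curves $r\in\cR(U_i)$.

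The non-branching members of a $U_i$-clique form a $U$-clique, so their weight is at most $1+jL$.
By Lemma~\ref{lem:split}(ii), each of the at most $L$ classes of branching curves contributes at most $1$.
Thus~\eqref{eq:invariant} holds for $U_i$.

Let $T>0$ be the number of tangencies.
Give the tangency between $r$ and $b$ the weight that $r$ has in the zone consisting of the leaf of $b$.
By Lemma~\ref{lem:node}, the red curves that touch $b$ form a clique of this zone.
Hence the weights of all the tangencies sum to at most $NW$.
By the inequality of arithmetic and geometric means, their product $\Pi$ satisfies
\[
\Pi\le(NW/T)^T .
\]

Now fix a red curve $r$ with $d\ge1$ tangencies.
Perform the splits one at a time, and follow the product of $w_U(r)$ over the current zones $U$ with $r\in\cR(U)$.
Initially it is $1/N$.
It changes only when $r$ branches.
In that case it decreases by a factor of at most $W$, by Lemma~\ref{lem:split}(i) and because the unused factors $w_i(r)$ are at most $1$.
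Each branching increases the number of zones in the product, and at the end this number is $d$.
So the weights of the tangencies of $r$ have product at least $N^{-1}W^{-d}$.
Multiplying over the red curves we obtain
\[
\Pi\ge N^{-N}W^{-T}.
\]

The two estimates give $\big(T/(NW^2)\big)^T\le N^N$.
If $T\ge2NW^2$, then $2^T\le N^N$, and so $T\le N\log N\le NW$, a contradiction.
Therefore $T<2NW^2=N(t\log N)^{O(t)}$.
This proves Lemma~\ref{lem:grounded}, and with it Theorem~\ref{thm:main}.

\paragraph{Remarks.}
(1)~For fixed $t$ the proof gives $f_t(n)=O(n\log^{48t+3}n)$.
We did not optimize the exponent.
Its dependence on $t$ comes only from Step 2 in the proof of Lemma~\ref{lem:classes}.

(2)~We know of no lower bound beyond $\Omega(n\log n)$ for any fixed $t$.
It remains open whether $f_t(n)=\Theta(n\log n)$ for every fixed $t\ge4$.

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

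For the lower bound, take two horizontal red segments and draw $n-2$ disjoint blue curves between them, each touching both.

For the upper bound we use Euler's formula, as in~\cite{AKP}, but we keep the tangencies as vertices.
Suppose first that the union of the $n\ge3$ curves is connected, and that it has $x$ crossings and $T$ tangencies.
With the endpoints and the intersection points as vertices, it is a plane graph with $2n+x+T$ vertices and $n+2x+2T$ edges.
So it has $x+T-n+2$ faces.
Call an angle between two consecutive edges at a vertex \emph{mixed} if the edges have different colors.
There are four mixed angles at a crossing and two at a tangency.

We claim that the boundary walk of every face has at least four mixed angles.
Their number is even.
As long as the walk meets no mixed angle, it follows a single curve and turns back only at its endpoints.
Moreover, if it passes a point of this curve on both sides without changing color, then that point is not an intersection point.
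A walk with no mixed angles would therefore surround a curve that meets no other curve, which is impossible.

Suppose that the walk has exactly two mixed angles.
Then it consists of a stretch along a red curve $r$ and a stretch along a blue curve $b$.
Both angles are at the unique common point $p$ of these curves, which divides each of them into two halves.
If $p$ is a crossing, then each stretch goes around exactly one half of its curve.
The two angles would have to be the ones adjacent to a half of $r$, and also the ones adjacent to a half of $b$, which is impossible.
If $p$ is a tangency, then its two mixed angles are adjacent to different halves of $r$ and to different halves of $b$.
So each stretch goes around both halves of its curve.
Then $r$ and $b$ meet no other curve, contradicting connectivity and $n\ge3$.

The claim gives $4x+2T\ge4(x+T-n+2)$, that is, $T\le2n-4$.

Finally, a connected family of $n'$ curves has at most $2n'-2$ tangencies for every $n'\ge1$.
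So if the union of the curves has at least two components, then summing over them again gives $T\le 2n-4$.
This proves Theorem~\ref{thm:one}.

\end{document}
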